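\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}

\title{Macroscopic error cycles in geometric planted matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An estimate of the matching between $n$ random points in $\RR^d$ and their Gaussian perturbations of variance $\sigma^2$ differs from the truth by a permutation. We show that in every fixed dimension $d\ge3$ this permutation undergoes a phase transition at $\sigma\asymp n^{-1/d}$. When $n\sigma^d$ is a small constant, the cycles produced by the maximum likelihood estimator (MLE) have length $O(\log n)$. When $n\sigma^d$ exceeds a larger constant, the errors of \emph{every} estimator, the MLE included, form cycles of length proportional to $n$. We also identify the law of these cycles. Measured in any cube where the points are dense enough, their relative lengths are asymptotically Poisson--Dirichlet, as for a uniformly random permutation, even though $n\sigma^d$ stays bounded. The proof represents the errors as a random circuit decomposition of an Eulerian digraph chosen partly by an adversary, and analyzes it by cycle popping.
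\end{abstract}

\tableofcontents

\section{Introduction}

Suppose $n$ indistinguishable particles are photographed twice, and we must decide which particle in the second picture is which in the first. If we mistake particle 1 for particle 2, then we must also mistake particle 2 for another, and so on until the chain of mistakes closes up. How long are these chains?

We work in the geometric planted matching model of \cite{CKKVZ,KNW}. The positions $x_1,\dots,x_n\in\RR^d$ are i.i.d.\ with density $p$, and $y_i=x_i+z_i$ with independent $z_i\sim\mathcal N(0,\sigma^2I_d)$. We observe the unordered sets $X=\{x_i\}$ and $Y=\{y_i\}$. An \emph{estimator} is a bijection $\Phi:Y\to X$ computed from $X$, $Y$ and independent randomness, with no restriction on running time. The main example is the MLE, the optimal assignment minimizing $\sum_{y}\|y-\Phi(y)\|^2$.

\paragraph{Error cycles}
The \emph{error permutation} sends $i$ to the index $j$ with $\Phi(y_i)=x_j$. Its cycles are the \emph{error cycles}. Kunisky and Niles-Weed \cite{KNW} proved that, for Gaussian $p$ and fixed $d$, the MLE makes $o(n)$ errors exactly when $n\sigma^d\to0$. In that regime 2-cycles dominate, and their lower bounds come from counting 2-cycles. They also computed a noise level at which their first moment bound for long augmenting cycles diverges, but could not show that such cycles exist. Their sixth open question asks for the statistics of the error permutation, and for how quickly it approaches a uniform one. We answer this question for the macroscopic cycles in all fixed dimensions $d\ge3$.

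\paragraph{Related work}
Later work has mostly concerned the \emph{number} of errors. It includes information-theoretic lower bounds \cite{WWXY}, non-Gaussian models \cite{SO}, and sharp thresholds in high dimension \cite{DCK,WYFM}. At the critical scale $\sigma\asymp n^{-1/d}$, Fan, Wee and Yang \cite{FWY} describe the posterior for $d=1$, and ask whether new phase transitions occur for $d\ge2$. None of these papers proves the existence of macroscopic error cycles.

Long cycles in spatial permutations have been studied since Feynman's work on helium \cite{Fey}. The Poisson--Dirichlet law holds in solvable models where the positions are integrated out \cite{BU,EP}, and it was predicted for lattice permutations in \cite{GLU}. It also holds for random transpositions \cite{Sch} and for a directed model on asymmetric tori \cite{HH}. Reflection positivity yields macroscopic loops in several symmetric lattice models \cite{QT}. For the interchange process, Elboim and Sly \cite{ES} found infinite cycles when $d\ge5$, and the recent preprint \cite{Int} obtains the Poisson--Dirichlet law on tori.

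Our problem has a feature absent from those models. Every other step along an error cycle is made by $\Phi$, which solves a global optimization problem or is chosen by an adversary. We therefore cannot use reversibility, translation invariance or locality.

\subsection{Notation}

The dimension $d$ and density $p$ are fixed, $n\to\infty$, and $\sigma=\sigma(n)$. Events of probability $1-o(1)$ hold \emph{with high probability} (w.h.p.). Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

Let $\Omega=\{u_1\ge u_2\ge\dots\ge0:\sum u_j\le1\}$, which is compact in the supremum norm. The Poisson--Dirichlet law $\PD$ on $\Omega$ is obtained by repeatedly breaking a uniform fraction off what remains of a unit stick, and sorting the pieces. It is the limit of the normalized cycle lengths of a uniform permutation. For a random $\theta\in[0,1]$, we write $\theta\cdot\PD$ for the law of $\theta$ times an \emph{independent} sample from $\PD$.

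\subsection{Main Results}

We begin with the model of \cite{KNW}.

\begin{theorem}[Phase transition]\label{thm:gauss}
Let $d\ge3$ and let $p$ be the standard Gaussian density.
\begin{enumerate}
\item (Short cycles) If $\limsup n(2\sigma)^d<1$, then w.h.p.\ all error cycles of the MLE have length $O(\log n)$.
\item (Macroscopic cycles) For each $\epsilon>0$ there is $\lambda=\lambda(d,\epsilon)$ with the following property. If $n\sigma^d\ge\lambda$, then for every estimator and every $\ell=o(n)$, w.h.p.\ all but $\epsilon n$ particles lie on error cycles longer than $\ell$.
\item (Poisson--Dirichlet limit) If $n\sigma^d\to\infty$, however slowly, then for every estimator the sorted lengths of the error cycles, divided by $n$, converge in law to $\PD$.
\end{enumerate}
\end{theorem}

\noindent
Part 1 is the first moment bound of \cite{KNW}, included for comparison. Part 2 shows that this bound is correct up to a constant factor, and that no other estimator can postpone the transition by more than a constant factor. Since the error cycles of the MLE are augmenting, it also produces augmenting cycles of linear length.

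The Poisson--Dirichlet law in fact needs no limit in $n\sigma^d$. Given a cube $D\subset\RR^d$, call $i$ a \emph{$D$-particle} if $x_i\in D$. The \emph{$D$-length} of a cycle is its number of $D$-particles.

\begin{theorem}[Exact law at the critical scale]\label{thm:main}
For $d\ge3$ there are $\lambda_*,c_*>0$, depending only on $d$, with the following property. Let $p$ be any density with $p\ge p_0>0$ on a cube $D$, suppose $p_0\,n\sigma^d\ge\lambda_*$, and take any estimator and any $\ell=o(n)$.
\begin{enumerate}
\item Every subsequential limit in law of the sorted $D$-lengths of the error cycles, divided by $n$, has the form $\theta\cdot\PD$.
\item W.h.p.\ at least $c_*p_0|D|\,n$ of the $D$-particles lie on cycles of $D$-length greater than $\ell$. Consequently $\theta\ge c_*p_0|D|$ almost surely.
\item If $n\sigma^d\ge\lambda(d,p,D,\epsilon)$, then w.h.p.\ all but $\epsilon n$ of the $D$-particles lie on such cycles. Consequently $\theta\ge\int_Dp-\epsilon$ almost surely.
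\end{enumerate}
\end{theorem}

\noindent
When $p$ is uniform on $D$, the $D$-lengths are the lengths. In that case an estimator can affect the limiting law of the cycle lengths only through the total mass $\theta$ of the long cycles. Since the estimator is arbitrary and may be randomized, the statement allows $\theta$ to be random and to depend on the subsequence.

\begin{remark}
Some restriction on $d$ is necessary. Let $d=1$, let $p$ be Gaussian, and let $n\sigma=O(1)$. The MLE matches points in sorted order, so no error cycle crosses a point of $\RR$ that lies on none of the segments from $x_i$ to $y_i$. The numbers of segments covering finitely many fixed points are asymptotically independent Poisson variables with bounded means. So every fixed interval contains an uncovered point w.h.p., and all error cycles have length $o(n)$.
\end{remark}

\subsection{Application: Tracking Brownian Motions}

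Let $n$ Brownian particles start from i.i.d.\ positions with density $p$, and be observed without labels at times $0=t_0<t_1<\dots<t_K$. A \emph{tracker} uses all the snapshots to match the last one to the first. This covers the iterated MLE of \cite{KNW} as well as all offline methods.

\begin{corollary}
Theorem~\ref{thm:main} and Parts 2 and 3 of Theorem~\ref{thm:gauss} hold, with $\sigma^2=t_1$, for the error permutation of every tracker and for any $K=K(n)$.
\end{corollary}

\begin{proof}
Given the first two snapshots $X$ and $Y$, an estimator can simulate the later ones by attaching independent Brownian motions to the points of $Y$. Let it send $y$ along its simulated path to time $t_K$, and then back to $X$ by the tracker's output. Its error permutation has the same law as the tracker's.
\end{proof}

\subsection{Proof Techniques}

We first reveal most of the true matching, leaving hidden only which particle is where within certain small groups. Given this information, the error cycles are the circuits of an Eulerian digraph in which incoming and outgoing edges are paired uniformly at random at each vertex. The true displacements supply a thick copy of a $d$-dimensional grid with holes. The remaining edges depend on the estimator, and we assume nothing about them.

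Next we mark a bounded number of edges. By the last-exit idea behind the BEST theorem \cite{BEST}, the union of the unmarked circuits has the same law as the set removed by Wilson's cycle popping \cite{Wil}, with stacks sampled without replacement. Few cycles are popped as long as the remaining graph is well connected, and it stays well connected as long as few cycles are popped.

We break this circularity with an exponential martingale. It is built from Shearer's polynomial \cite{She,SS}, whose connection with cycle popping appears in \cite{GJL}. Its positivity depends only on the symmetric part of the graph Laplacian, which the estimator's edges can only increase. Damage to the grid is organized by a hierarchy of bad cubes with binary-tree witnesses, a device from \cite{Gac,Rat}. The interplay of a determinantal identity with a resistance bound is in the spirit of \cite{DSZ}.

Finally, popping is abelian in the sense of \cite{DF}. This gives an exchange principle related to Fomin's identity \cite{Fom}: two strands may trade endpoints if two paths in a random spanning forest meet. It follows that the permutation induced on sampled points of the long cycles is asymptotically uniform.

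\subsection{Open Questions}

\begin{enumerate}
\item Our constants for short and macroscopic cycles do not match. Does the MLE have a single critical value of $n\sigma^d$, and is its $\theta$ deterministic?
\item What happens for $d=2$? By analogy with \cite{EP}, we expect the MLE to need $n\sigma^2$ of order $\log n$.
\item At what noise level is the entire error permutation close to uniform in total variation?
\item When snapshots are taken at intervals much shorter than $n^{-2/d}$, after how long do macroscopic error cycles appear?
\end{enumerate}

\section{Preliminaries}

From now on $d\ge3$. This assumption enters through Lemma~\ref{lem:sob}.

\subsection{Bad Cubes and Sparse Sets}

Let $L=L(d)\ge4$ be the integer chosen in Lemma~\ref{lem:sob}, and let $\Lambda=\{1,\dots,L^k\}^d$. For $0\le j\le k$, tile $\Lambda$ by \emph{$j$-cubes} of side $L^j$; we call $j$ their \emph{level}. A $j$-cube with $j\ge1$ has $L^d$ \emph{children} of level $j-1$.

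Given $A\subseteq\Lambda$, a $0$-cube is \emph{$A$-bad} if its vertex lies in $A$, and a larger cube is $A$-bad if at least two of its children are. Let $\ov A$ be the union of the $A$-bad cubes. It contains $A$ and increases with $A$.

The \emph{witness} of a $0$-cube is its vertex. A witness of a larger cube is a union of witnesses of two distinct children. Thus a cube is $A$-bad exactly when one of its witnesses lies in $A$. A $j$-cube has at most $L^{2d2^j}$ witnesses. Each has $2^j$ points, of which at most $2^i$ lie in any $i$-cube.

\begin{definition}
A subset of $\Lambda$, or a measure on $\Lambda$, is \emph{sparse} if it gives mass at most $2^{j+1}$ to every $j$-cube, for all $j$. A random set $A\subseteq\Lambda$ is \emph{$\eta$-rare} if $\PP[S\subseteq A]\le\eta^{|S|}$ for every sparse set $S$.
\end{definition}

Every set with more than $sL^{d\log_2s}$ points has a sparse subset of size $s$. Indeed, if a maximal sparse subset $S$ has fewer than $s$ points, then each other point shares with $S$ a cube of level at most $\log_2s$.

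\begin{lemma}[Rare sets]\label{lem:rare}
Let $A$ be $\eta$-rare, with $\zeta:=L^{2d}\eta\le1/2$.
\begin{enumerate}
\item A given vertex lies in an $A$-bad cube of level at least $J$ with probability at most $2\zeta^{2^J}$.
\item W.h.p.\ as $k\to\infty$, we have $|\ov A|\le4\zeta|\Lambda|$.
\item Let $G$ be a deterministic graph on a subset of $\Lambda$ with degrees at most $\Delta\ge1$, and suppose $32\Delta L^{4d}\eta\le1$. For all $s,\gamma>0$ there is $R=R(d,\Delta,s,\gamma)$ such that, for each vertex $v$, with probability at least $1-\gamma$ every self-avoiding path of $R$ steps from $v$ has at least $s$ vertices outside $\ov A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, a union bound over witnesses gives $\sum_{j\ge J}\zeta^{2^j}$.

For Part 2, fix $r$ and $J$, choose $J'$ with $2^{J'}\ge r2^J$, and sample $r$ uniform vertices. W.h.p.\ they lie in distinct $J'$-cubes. In that case, if we pick for each of them a witness of a cube of level at most $J$ containing it, the witnesses are disjoint and their union is sparse. Hence
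\[
\EE\big(|\ov A|/|\Lambda|\big)^r\le(2\zeta)^r+2r\zeta^{2^J}+o(1).
\]
Apply Markov's inequality and let $k$, $J$ and $r$ tend to infinity in this order.

For Part 3, let $K(v)$ be the set of vertices joined to $v$ by a path of $G$ inside $\ov A$. We first show that $|K(v)|$ is tight, uniformly in $k$, $G$ and $v$. Call a $j$-cube \emph{full} for a set $W$ if it contains at least $2^j$ points of $W$. Given a path in $\ov A$ from $v$ to $u$, start from $v_1=v$ and $W=\varnothing$, and repeat the following for $i=1,2,\dots$.
\begin{quote}
Let $B_i$ be the largest bad cube containing $v_i$, and add to $W$ a witness of $B_i$ contained in $A$. Let $Q_i\supseteq B_i$ be the largest cube containing $v_i$ that is now full. If $u\in Q_i$, stop. Otherwise let $v_{i+1}$ be the vertex following the last visit of the path to $Q_i$.
\end{quote}
Every cube that becomes full at step $i$ lies in $Q_i$. So, by induction, the path from $v_i$ onward avoids all cubes that were full before step $i$. It follows that the $B_i$ are disjoint and the $Q_i$ are distinct. Also $W$ stays sparse: at step $i$, cubes inside $B_i$ were empty, cubes containing $B_i$ were not full, and a $j$-cube gains at most $2^j$ points.

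We count the possible outcomes with $|W|=w$ at the end. There are at most $w$ steps, at most $2^w$ choices for the levels of the $B_i$, and at most $L^{2dw}$ choices for the witnesses. At most $w2^{-j}$ cubes of level $j$ are full, so the levels $j_i$ of the $Q_i$ satisfy $\sum_ij_i\le w\sum_jj2^{-j}=2w$. This leaves at most $2^{3w}$ choices for the $j_i$, and at most $\prod_i\Delta L^{dj_i}\le(\Delta L^{2d})^w$ choices for the $v_i$. In total there are at most $(16\Delta L^{4d})^w$ outcomes.

Since $A$ is $\eta$-rare, an outcome with $w>w_0$ and $W\subseteq A$ exists with probability at most $2^{-w_0}$. Otherwise each $u\in K(v)$ lies in the last cube $Q_i$ of an outcome with $w\le w_0$, so $|K(v)|$ is bounded in terms of $d$, $\Delta$ and $w_0$. This proves tightness.

Now put $R_0=0$. Given $R_i$, choose $R'$ so that with probability at least $1-\gamma/s$ all vertices $u$ within distance $R_i$ of $v$ have $|K(u)|\le R'$. On that event, any self-avoiding path from $v$ has a vertex outside $\ov A$ at one of the positions $R_i,\dots,R_i+R'$. Set $R_{i+1}=R_i+R'+1$ and take $R=R_s$.
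\end{proof}

\subsection{A Sobolev Inequality}

For $P\subseteq\Lambda$, let $\sE_P(f)$ be the sum of $(f(u)-f(v))^2$ over grid neighbors $u,v\in P$.

\begin{lemma}\label{lem:sob}
There are $L$ and $C_0\ge1$, depending only on $d$, with the following property. Let $P=\Lambda\setminus(\ov A\cup\ov{A'})$ be nonempty and let $f:P\to\RR$. Then there is a number $\bar f$ such that every sparse measure $\omega$ on $P$ satisfies
\begin{equation}\label{eq:sob}
\sum_v\omega(v)\,(f(v)-\bar f)^2\le C_0\,\sE_P(f).
\end{equation}
If moreover $|P|\ge|\Lambda|/2$, then every sparse $S\subseteq P$ satisfies
\begin{equation}\label{eq:sob2}
\sum_{v\in S}f(v)^2\le10C_0\Big(\sE_P(f)+\frac{|S|}{|\Lambda|}\sum_{v\in P}f(v)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $L$. Let $g$ be a function on $\{1,\dots,L\}^d$ with at most two vertices deleted, and let $\bar g$ be its mean. Then
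\begin{equation}\label{eq:poincare}
\sum_v(g(v)-\bar g)^2\le CL^2\sum_{u\sim v}(g(u)-g(v))^2.
\end{equation}
To see this, give each deleted vertex the value at a surviving neighbor. This adds at most $4d$ terms to the right side, each comparing two surviving vertices in a common box of side $4$. That box is 3-connected, so the two vertices are joined inside it by a surviving path. The right side therefore grows by at most a factor $C$, and the Poincar\'e inequality for the full box applies.

Call a cube \emph{intact} if it lies in no $A$-bad or $A'$-bad cube. The intact $0$-cubes form $P$, and all but at most two children of a larger intact cube are intact. Set $f_{\{v\}}=f(v)$, define $f_B$ recursively as the mean of $f_Q$ over the intact children $Q$ of $B$, and put $\bar f=f_\Lambda$. Let $\sE_j(U)$ be the sum of $(f_Q-f_{Q'})^2$ over intact $j$-cubes $Q,Q'\subseteq U$ sharing a face.

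Let $B,B'$ be intact $(j+1)$-cubes sharing a face. Of the $L^{d-1}$ rows of $2L$ children running through both, at least $L^{d-1}-4\ge L^{d-1}/2$ are entirely intact. In each such row, pair the $i$th child in $B$ with the $i$th child in $B'$. This gives at least $L^d/2$ disjoint pairs $(Q,Q')$, and Cauchy--Schwarz along the rows gives $\sum(f_Q-f_{Q'})^2\le L^2\sE_j(B\cup B')$. Combining this with \eqref{eq:poincare} in $B$ and in $B'$, we get
\[
(f_B-f_{B'})^2\le CL^{2-d}\,\sE_j(B\cup B').
\]
Summing over pairs, $\sE_{j+1}(\Lambda)\le2dCL^{2-d}\sE_j(\Lambda)$. Since $d\ge3$, we may fix $L$ so that this factor is at most $1/8$.

Write $Q_j(v)$ for the $j$-cube containing $v$. By sparseness and \eqref{eq:poincare},
\[
\sum_v\omega(v)\big(f_{Q_j(v)}-f_{Q_{j+1}(v)}\big)^2\le2^{j+1}CL^2\sE_j(\Lambda)\le2CL^24^{-j}\sE_P(f).
\]
The triangle inequality in $L^2(\omega)$ gives \eqref{eq:sob}.

Finally, $|S|\le2^{k+1}$, so $\omega=\frac{|S|}{|\Lambda|}\one_P$ is sparse. Its mass is at least $|S|/2$, whence $\frac12|S|\bar f^2\le2\sum\omega f^2+2C_0\sE_P(f)$. Substituting this into $\sum_Sf^2\le2|S|\bar f^2+2C_0\sE_P(f)$ gives \eqref{eq:sob2}.
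\end{proof}

\section{Long Circuits and Cycle Popping}

A directed multigraph, possibly with loops, is \emph{Eulerian} if in-degree and out-degree agree at each vertex $v$. We write $\deg(v)$ for their common value, and do not require connectivity. At each vertex, independently choose a uniform bijection from incoming to outgoing edges. Together these form a permutation $\tau$ of the edges, whose orbits we call \emph{circuits}. In this section and the next, a \emph{cycle} of the graph is a directed cycle with no repeated vertex.

\begin{definition}
Let $N$ be a multiple of $4$. An Eulerian digraph $G$ is \emph{$N$-thick} if:
\begin{enumerate}
\item its vertex set is $V=\Lambda\setminus\ov{A'}$ for some $A'\subseteq\Lambda$, with $|V|\ge\frac34|\Lambda|$;
\item $N\le\deg(v)\le7dN$ for all $v\in V$;
\item any two grid neighbors in $V$ are joined by at least $N$ edges, with arbitrary directions.
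\end{enumerate}
\end{definition}

\noindent
The other edges of $G$ are unrestricted. Put $b=1/(2240\,dC_0)$ and $\delta_0=\frac18\log(1+b)$.

\begin{theorem}[Circuits of thick graphs]\label{thm:euler}
Fix $0<\delta\le\delta_0$ and $N\ge N_0(d,\delta)$. For any sequence of $N$-thick graphs with $k\to\infty$, the following hold.
\begin{enumerate}
\item For any $\ell=o(|\Lambda|)$, w.h.p.\ at most $2\delta N|\Lambda|$ edges lie on circuits of length at most $\ell$.
\item Let $\mu$ be a deterministic measure on the edges, with total mass at most $1$ and $\max_e\mu(e)\to0$. Then every subsequential limit in law of the sorted $\mu$-masses of the circuits has the form $\theta\cdot\PD$.
\end{enumerate}
\end{theorem}

\noindent
We prove Part 1 in this section and Part 2 in the next.

\subsection{Stacks and an Exchange Principle}

Fix a set $M$ of \emph{marked} edges. Let $H$ be the union of the circuits with no marked edge, and let $\tau_M$ be the first-return permutation of $\tau$ on $M$.

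At each vertex, arrange the outgoing edges in a stack, in independent uniform order. A \emph{top set} $U$ consists of a top segment of each stack. Its \emph{frontier} consists of the next edge of each stack that $U$ does not exhaust. We call $U$ \emph{stable} if its frontier contains no cycle of unmarked edges. For $J\subseteq M$, we call $U$ \emph{$J$-balanced} if, at each vertex, the number of outgoing edges in $U$ equals the number of incoming edges in $(U\setminus M)\cup J$.

\begin{lemma}\label{lem:abelian}
For each $J\subseteq M$ there is a unique stable $J$-balanced top set $U(J)$, and it contains every $J$-balanced top set. Given an ordering $e_1,\dots,e_q$ of $M$, the set $U(\{e_1,\dots,e_j\})\setminus U(\{e_1,\dots,e_{j-1}\})$ contains exactly one marked edge $\pi(e_j)$. For every ordering, $(U(\varnothing),\pi)$ has the law of $(H,\tau_M)$.
\end{lemma}

\begin{proof}
Let $U,U'$ be $J$-balanced, with $U'$ stable. Let $B$ be the set of vertices where $U$ has more outgoing edges than $U'$. Subtracting the balance equations and summing over $B$ shows that $|U\setminus U'|$ is at most the number of unmarked edges of $U\setminus U'$ entering $B$. So every edge of $U\setminus U'$ is unmarked and enters $B$. This includes the frontier edge of $U'$ at each vertex of $B$. If $B$ were nonempty, these frontier edges would contain a cycle. Hence $U\subseteq U'$, which proves containment and uniqueness.

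For existence, start walkers at the heads of $e_q,e_{q-1},\dots,e_1$, one after another. Each leaves every vertex by the \emph{lowest} unused edge of the stack, and stops after crossing a marked edge. No walker gets stuck, because arrivals at a vertex, including starts, correspond to distinct incoming edges.

Let $U_j$ be the set of edges left unused by the walkers of $e_q,\dots,e_{j+1}$. Since their arrivals and departures balance, $U_j$ is an $\{e_1,\dots,e_j\}$-balanced top set. Its frontier consists of the last exits from the visited vertices. An unmarked last exit leads to a vertex whose last exit came later, so $U_j$ is stable. Thus $U_j=U(\{e_1,\dots,e_j\})$, and $\pi(e_j)$ is the edge where the walker of $e_j$ stops.

Each step of a walker uses a uniformly random unused outgoing edge. So the walkers reveal the values of $\tau$ along the marked circuits with the correct law, and the edges they leave unused form $H$.
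\end{proof}

In particular, $U(\varnothing)$ can be found by \emph{cycle popping}: remove unmarked cycles from the tops of the stacks, in any order, until none is left. For $e\in M$, follow the frontier of $U(\varnothing)$ from the head of $e$ until a marked edge has been crossed. This is possible because the remaining graph is Eulerian and $U(\varnothing)$ is stable. Call the resulting path $\Gamma_e$ and its final edge $\en(e)$. By the vertices of $\Gamma_e$ we mean the tails of its edges, which are distinct.

\begin{lemma}[Exchange principle]\label{lem:exchange}
Let $e,e'\in M$ be distinct, and let $\mathcal S$ be a set of permutations of $M$, each of which moves both $e$ and $e'$. Then
\[
\PP[\tau_M\in\mathcal S]\le\PP[\tau_M\circ(e\,e')\in\mathcal S]+\PP\big[\en(e)\ne e,\ \en(e')\notin\{e',\en(e)\}\big].
\]
\end{lemma}

\begin{proof}
Use the same stacks to define $\pi$ from an ordering $(e,e',\dots)$ and $\pi'$ from the ordering $(e',e,\dots)$. By Lemma~\ref{lem:abelian} they agree outside $\{e,e'\}$, so either $\pi=\pi'\circ(e\,e')$ or $\pi=\pi'$. The top set $U(\varnothing)\cup\Gamma_e$ is $\{e\}$-balanced, so it lies in $U(\{e\})$. Hence $\pi(e)=\en(e)$, and likewise $\pi'(e')=\en(e')$. If $\pi=\pi'\in\mathcal S$, the last event in the statement therefore occurs.
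\end{proof}

\subsection{Shearer's Polynomial}

Let $G$ be $N$-thick and let $G'$ be an Eulerian subgraph on the same vertices. In this subsection degrees refer to $G'$. For $z\in(0,\infty)^V$ and a family $\sC$ of cycles of $G'$, define
\[
w_z(c)=\prod_{v\in c}\frac{z_v}{\deg(v)},\qquad Z_z(\sC)=\sum_{I}(-1)^{|I|}\prod_{c\in I}w_z(c),
\]
where $I$ ranges over the subfamilies of $\sC$ consisting of vertex-disjoint cycles. This polynomial is affine in each $z_v$. Writing $\sC^c$ for the members of $\sC$ that are vertex-disjoint from $c$, we have
\begin{equation}\label{eq:rec}
Z_z(\sC)=Z_z(\sC\cup\{c\})+w_z(c)Z_z(\sC^c)\qquad\text{for }c\notin\sC.
\end{equation}
For the family of all cycles, the Leibniz formula gives $Z_z=\det(I-\operatorname{diag}(z)\bm K)$. Here $\bm K$ is the transition matrix of random walk on $G'$, with zero rows at isolated vertices.

When $z$ is a constant $u\le1$, the polynomial is a probability. Leave each edge unmarked independently with probability $u$, and call a cycle \emph{present} if all its edges are unmarked and on top of their stacks. Distinct present cycles are vertex-disjoint. By inclusion--exclusion, $Z_u(\sC)$ is the probability that no member of $\sC$ is present. In particular it is nonincreasing in $u$.

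\begin{lemma}[Positivity]\label{lem:pos}
Let $P=V\setminus\ov A$ satisfy $|P|\ge|\Lambda|/2$, and suppose each vertex of $P$ has at most $N/4$ outgoing edges in $G\setminus G'$. Let $S\subseteq P$ be sparse, and let $0<\kappa\le1$ with $\kappa\ge|S|/|\Lambda|$. Write $z(S)=e^{-\kappa}(1+b\one_S)$. Then, for every family $\sC$ and every $S'\subseteq S$,
\[
Z_{z(S)}(\sC)\ge2^{-|S\setminus S'|}Z_{z(S')}(\sC)>0.
\]
\end{lemma}

\begin{proof}
We show that $Z_z(\sC)>0$ whenever $0<z\le e^{-\kappa}(1+2b\one_S)$. This suffices, since an affine function that is positive on $[0,2b]$ has value at $b$ at least half its value at $0$, and we can apply this to one coordinate at a time.

First we check that $I-\operatorname{diag}(z)\bm K$ is invertible for such $z$. Let $f$ be a real vector in its kernel, so $\deg(v)f(v)/z_v=\sum_{v\to u}f(u)$ for all $v$. Multiply by $f(v)$ and sum. Because $G'$ is Eulerian, this gives
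\[
\frac12\sum_{v\to u}(f(v)-f(u))^2+\sum_v\deg(v)(z_v^{-1}-1)f(v)^2=0.
\]
We have $z^{-1}\ge(1+\kappa)(1-2b\one_S)\ge1+\kappa-4b\one_S$, so
\[
\mathcal Q:=\frac12\sum_{v\to u}(f(v)-f(u))^2+\kappa\sum_v\deg(v)f(v)^2\le28\,bdN\sum_{v\in S}f(v)^2.
\]
In $G'$, grid neighbors in $P$ are joined by at least $N/2$ edges, and vertices of $P$ have degree at least $3N/4$. By \eqref{eq:sob2},
\[
\mathcal Q\ge\frac N4\Big(\sE_P(f)+\kappa\sum_{v\in P}f(v)^2\Big)\ge\frac{N}{40C_0}\sum_{v\in S}f(v)^2.
\]
Our choice of $b$ gives $\mathcal Q\le\mathcal Q/2$. So $f$ vanishes at all vertices of positive degree. It also vanishes at isolated vertices, and invertibility follows.

Now consider the weights $tz$ as $t$ increases from $0$, where all the polynomials equal $1$. Suppose some $Z_{tz}(\sC)$ vanishes with $t\le1$, and take the first such $t$. There all the polynomials are nonnegative, so by \eqref{eq:rec} they do not increase when cycles are added. The polynomial of all cycles then vanishes too, contradicting invertibility.
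\end{proof}

\subsection{An Exponential Martingale}\label{sec:martingale}

Fix an integer $m\ge1$ and a set $M_0$ of edges, and put $h=m/|\Lambda|$. Form $M$ by adding each other edge to $M_0$ independently with probability $1-e^{-h}$. We now pop cycles while revealing as little as possible.

The state at time $t$ is the remaining graph $G_t$, together with a family $\sC_t$ of cycles known to be absent. Initially $G_0=G$ and $\sC_0=\varnothing$. At each step a fixed rule picks a cycle $c\notin\sC_t$ of $G_t$ that avoids $M_0$, and we ask whether $c$ is present.
\begin{itemize}
\item If it is absent, then $G_{t+1}=G_t$ and $\sC_{t+1}=\sC_t\cup\{c\}$.
\item If it is present, then $G_{t+1}=G_t\setminus c$ and $\sC_{t+1}=\sC_t^c$.
\end{itemize}
Popping is \emph{complete} when no cycle is left to pick. This happens within a deterministic finite number of steps. The process has the following property.
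\begin{quote}
$(\ast)$ Given the history up to time $t$, the stacks and marks of $G_t$ are distributed as fresh ones, conditioned on no member of $\sC_t$ being present.
\end{quote}
This holds by induction, and only the case where $c$ is present needs checking. In that case the members of $\sC_t$ meeting $c$ are automatically absent. The other members involve no stack of a vertex of $c$, so what lies below $c$ is unconditioned.

Let $H_t$ be the set of edges popped by time $t$. We define counters $a_t(v)$, starting from $0$, and sets
\[
A_t=\{v:a_t(v)\ge N/4\},\qquad P_t=V\setminus\ov{A_t}.
\]
When $c$ is popped at the step from $t$ to $t+1$, we increase the counter of each vertex of $c$ that lies in $P_t$. The sets $P_t$ decrease, all counters stay at most $N/4$, and each vertex of $P_t$ has lost fewer than $N/4$ outgoing edges.

Let $T$ be the first time at which popping is complete, or $|H_t|\ge\delta N|\Lambda|$, or $|P_t|<|\Lambda|/2$. We say the process \emph{succeeds} if neither of the last two conditions holds at time $T$. On success, $H_T=U(\varnothing)$.

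\begin{proposition}\label{prop:mart}
For all large $k$ and every sparse $S\subseteq\Lambda$,
\[
\EE\,(1+b)^{\sum_{v\in S}a_T(v)}\le
\begin{cases}2^{|S|}&\text{if }|S|\le m,\\(2e^{\delta N+1})^{|S|}&\text{always.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\kappa=\max(m,|S|)/|\Lambda|$, which is at most $1$ for large $k$. Put $S_t=S\cap P_t$ for $t<T$, and $S_T=\varnothing$. Lemma~\ref{lem:pos} applies to $G_t$, $P_t$ and $S_t$ whenever $t<T$. Using the degrees of $G_t$, define
\[
\rho_t(\sC)=Z_{z(S_t)}(\sC)\big/Z_{e^{-h}}(\sC).
\]
By $(\ast)$, the tested cycle $c$ is absent or present with conditional probabilities
\[
\frac{Z_z(\sC_t\cup\{c\})}{Z_z(\sC_t)}\qquad\text{and}\qquad\frac{w_z(c)Z_z(\sC_t^c)}{Z_z(\sC_t)},
\]
evaluated at $z=e^{-h}$. By \eqref{eq:rec} and Lemma~\ref{lem:pos}, these two expressions also form a probability distribution at $z=z(S_t)$. The likelihood ratio of the second distribution to the first is
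\[
Y_t=\frac{\rho_t(\sC_{t+1})}{\rho_t(\sC_t)}\cdot
\begin{cases}1&\text{if $c$ is absent,}\\(1+b)^{|c\cap S_t|}e^{-(\kappa-h)|c|}&\text{if $c$ is present.}\end{cases}
\]
Each $Y_t$ has conditional mean $1$, so $\EE\prod_{t<T}Y_t=1$.

The cycles in $\sC_{t+1}$ pass only through vertices that have the same degree in $G_t$ and $G_{t+1}$. So Lemma~\ref{lem:pos} gives
\[
\rho_t(\sC_{t+1})\ge2^{-|S_t\setminus S_{t+1}|}\rho_{t+1}(\sC_{t+1}).
\]
Moreover $\rho_0(\sC_0)=1$, and $\rho_T(\sC_T)\ge1$ because $\kappa\ge h$. The product telescopes to give
\[
\EE\Big[(1+b)^{\sum_{v\in S}a_T(v)}\,e^{-(\kappa-h)|H_T|}\Big]\le2^{|S|}.
\]
If $|S|\le m$, then $\kappa=h$. In general $\kappa-h\le|S|/|\Lambda|$, and $|H_T|\le(\delta N+1)|\Lambda|$ since a cycle has at most $|\Lambda|$ edges.
\end{proof}

\begin{corollary}\label{cor:success}
The set $A_T$ is $\eta$-rare with $\eta=2e(1+b)^{-N/8}$. If $N\ge N_0(d,\delta)$, the process succeeds with probability at least $1-2^{-m}-o(1)$, uniformly in $M_0$.
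\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:mart}, Markov's inequality and $\delta\le\delta_0$. For large $N$, Lemma~\ref{lem:rare} then gives $|\ov{A_T}|\le\delta|\Lambda|/(14d)$ w.h.p. On this event $|P_T|\ge|\Lambda|/2$, and
\[
|H_T|\le7dN|\ov{A_T}|+\sum_va_T(v)\le(\delta N/2+\bar a)|\Lambda|,
\]
where $\bar a$ is the average of $a_T$ over $\Lambda$.

Sample $m$ uniform vertices of $\Lambda$, independently of the process. W.h.p.\ they are distinct and form a sparse set. Since the counters are bounded, Jensen's inequality and Proposition~\ref{prop:mart} give $\EE(1+b)^{m\bar a}\le2^m+o(1)$. Once $(1+b)^{\delta N/2}\ge4$, it follows that $\PP[\bar a\ge\delta N/2]\le2^{-m}+o(1)$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:euler}]
Take $M_0=\varnothing$, with the marks independent of $\tau$. By Lemma~\ref{lem:abelian} and Corollary~\ref{cor:success}, the unmarked circuits contain fewer than $\delta N|\Lambda|$ edges with probability at least $1-2^{-m}-o(1)$. A circuit of length at most $\ell$ is marked with probability at most $h\ell=o(1)$. So the marked circuits of length at most $\ell$ contain $o(|\Lambda|)$ edges in expectation. Let $k\to\infty$ and then $m\to\infty$.
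\end{proof}

\section{Forest Paths and the Poisson--Dirichlet Law}

We now prove Part 2 of Theorem~\ref{thm:euler}. The claim is trivial if the total mass of $\mu$ tends to $0$. Passing to a subsequence and rescaling, we may assume that $\mu$ is a probability measure. Fix $r\ge2$ and sample edges $e_1,\dots,e_r$ independently from $\mu$; they are distinct w.h.p. Run the process of Section~\ref{sec:martingale} with $M_0=\{e_1,\dots,e_r\}$.

\subsection{Two Long Paths Meet}

We use Wilson's theorem \cite{Wil} in the following form. In a finite digraph with a set of roots, let each other vertex choose a uniform outgoing edge, and condition on the choices forming a forest directed toward the roots. Given the forest path $\Gamma$ from one vertex, the path from another vertex, up to its first visit to $\Gamma$ or a root, is distributed as the loop erasure of random walk stopped at $\Gamma$ or a root.

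\begin{lemma}\label{lem:meet}
If $N\ge N_0(d,\delta)$, then
\[
\limsup_{k\to\infty}\ \PP\big[\en(e_1)\ne e_1,\ \en(e_2)\notin\{e_2,\en(e_1)\}\big]\le2^{-m}.
\]
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and an integer $s$. For a suitable constant $R$, the following events hold together with probability at least $1-2^{-m}-3\gamma-o(1)$.
\begin{enumerate}
\item[(i)] The process succeeds.
\item[(ii)] $|M|\le m':=(r+7dNm)/\gamma$.
\item[(iii)] For $i=1,2$, every self-avoiding path of $R$ steps in $G$ from the head of $e_i$ contains a sparse set of $s$ vertices of $P_T$.
\item[(iv)] For $i=1,2$, no marked edge other than $e_i$ has its tail within distance $R$ of the head of $e_i$ in $G$.
\end{enumerate}
Here (i) is Corollary~\ref{cor:success} and (ii) is Markov's inequality. For (iii), condition on $M_0$ and apply Part 3 of Lemma~\ref{lem:rare} to $A_T$ with $\Delta=14dN$. This is allowed for large $N$ because $\eta$ decays exponentially in $N$. Then recall that large sets have large sparse subsets. Finally, (iv) holds w.h.p.\ because balls of radius $R$ contain boundedly many edges, while $h$ and $\max_e\mu(e)$ tend to $0$.

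Condition on the marks and the history, and assume (i)--(iv). By $(\ast)$, the top edges of $G_T$ are independent and uniform, conditioned to contain no unmarked cycle. Wilson's theorem applies if we discard isolated vertices and regard each marked edge as leading to its own root. Condition also on $\Gamma=\Gamma_{e_1}$, and assume $\en(e_1)\ne e_1$.

Run random walk on $G_T$ from $v$ until it visits a vertex of $\Gamma$ or crosses a marked edge. Let $f(v)$ be the probability that it stops by crossing a marked edge other than $e_2$, with $f=0$ at isolated vertices. By Wilson's theorem, the conditional probability we must bound is the value $f_0$ of $f$ at the head of $e_2$. We may assume $f_0>0$.

The function $f$ takes values in $[0,1]$ and vanishes on $\Gamma$. For $v\notin\Gamma$, conditioning on the first step shows that $\sum_{v\to u}(f(v)-f(u))$ is at most the number of marked edges leaving $v$. Multiply by $f(v)$ and sum over $v$. Since $G_T$ is Eulerian,
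\begin{equation}\label{eq:energy}
\frac N4\,\sE_{P_T}(f)\le\frac12\sum_{v\to u}(f(v)-f(u))^2\le|M|\le m'.
\end{equation}

Let $B$ be the set of vertices reachable from the head of $e_2$ along unmarked edges of $G_T$ without leaving $\{f\ge f_0\}$. We claim that $B$ contains the tail of a marked edge other than $e_2$. Suppose not, and consider a maximizer of $f$ on $B$. The first-step equation forces all its outgoing edges to be unmarked and to lead to maximizers in $B$. A walk started there would never cross a marked edge, contradicting $f_0>0$.

By (iii) and (iv), there is therefore a sparse set $S_2\subseteq P_T$ of size $s$ on which $f\ge f_0$. For the same reason, $\Gamma$ contains a sparse set $S_1\subseteq P_T$ of size $s$, on which $f=0$. By \eqref{eq:sob} and \eqref{eq:energy},
\[
\frac{sf_0^2}{2}\le\sum_{v\in S_1}(f(v)-\bar f)^2+\sum_{v\in S_2}(f(v)-\bar f)^2\le\frac{8C_0m'}{N}.
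\]
The limit superior in the statement is thus at most $2^{-m}+3\gamma+4\sqrt{C_0m'/(Ns)}$. Let $s\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsection{Identifying the Limit}

We recall Kingman's paintbox \cite[Chapter 2]{Pit}. Given $\bm u\in\Omega$, independently give each element of $[r]$ color $j$ with probability $u_j$, and a color of its own with probability $1-\sum u_j$. The law of the resulting partition is continuous in $\bm u$. As $r\to\infty$, the sorted block sizes divided by $r$ converge almost surely to $\bm u$, and the fraction of elements in non-singleton blocks converges to $\sum u_j$.

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:euler}]
Pass to a subsequence along which the sorted masses converge in law to some $\bm u$. Refine it so that, for every $r$, the first-return permutation of $\tau$ on $e_1,\dots,e_r$ converges in law to a permutation $\pi_r$ of $[r]$. The law of $\pi_r$ is invariant under conjugation, and its orbits form a paintbox partition with parameter $\bm u$.

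Let $\alpha$ be a permutation of $[r]$ that moves $1$ and $2$. Any permutation of $M$ inducing $\alpha$ on $M_0$ moves $e_1$ and $e_2$. Also, composing on the right with $(e_1\,e_2)$ commutes with taking first returns to $M_0$. So Lemmas~\ref{lem:exchange} and~\ref{lem:meet} give
\[
\PP[\pi_r=\alpha]\le\PP[\pi_r=\alpha\circ(1\,2)]+2^{-m}.
\]
Neither probability depends on $m$, so the last term may be dropped. By symmetry, the same inequality holds for any two points $i,j$ moved by $\alpha$.

If $i$ and $j$ lie in different nontrivial orbits of $\alpha$, then $\alpha\circ(i\,j)$ merges these orbits and still moves both points. The inequality then holds in both directions. Merging all nontrivial orbits into one, we see that $\PP[\pi_r=\alpha]$ depends only on the number of points moved by $\alpha$. In other words, given its fixed points, $\pi_r$ is a uniform derangement of the other points.

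The normalized cycle lengths of a uniform derangement converge to $\PD$. Indeed, let $d_q\to1/e$ be the probability that a uniform permutation of $q$ points is a derangement. In a uniform derangement of $q$ points, the cycle through a given point has length $j\ge2$ with probability $d_{q-j}/(qd_q)$, and the rest is again a uniform derangement. This gives uniform stick-breaking in the limit. Letting $r\to\infty$, we conclude that $\bm u$ has law $\theta\cdot\PD$ with $\theta=\sum u_j$.
\end{proof}

\section{From Estimators to Thick Graphs}

We turn to Theorem~\ref{thm:main}. Rescaling space leaves $p_0\sigma^d$ and $p_0|D|$ unchanged, so assume $D=[0,1]^d$. Fix $\delta\le\delta_0$ and a multiple $N$ of $4$ that is large in terms of $d$ and $\delta$. For a small constant $c_1=c_1(d)\le1$, let $k$ be maximal with $N|\Lambda|\le c_1p_0n$. Then
\begin{equation}\label{eq:size}
c_1p_0L^{-d}n\le N|\Lambda|\le c_1p_0n\le n.
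\end{equation}
Divide $D$ into cells of side $L^{-k}$ and identify $\Lambda$ with their centers. We assume
\begin{equation}\label{eq:noise}
p_0\,n\sigma^d\ge NL^d/c_1,
\end{equation}
which ensures $L^{-k}\le\sigma$. Color the grid $\Lambda$ as a checkerboard, with \emph{even} and \emph{odd} vertices.

\subsection{Auxiliary Labels}

For $v\in\Lambda$, define probability densities
\[
\nu_v(x)\propto\one_D(x)\,e^{-2\|x-v\|^2/\sigma^2},\qquad\nu'_v(y)\propto e^{-2\|y-v\|^2/\sigma^2}.
\]
Put $\bar\sigma=\min(\sigma,1)$, so that the normalizing constant of $\nu_v$ is of order $\bar\sigma^d$. Let $g$ be the joint density of $(x_i,y_i)$. For $x\in D$ and $\|v-v'\|\le\sigma$, the inequality $\|u_1+u_2+u_3\|^2\le3\sum\|u_i\|^2$ gives
\begin{equation}\label{eq:ratio}
\frac{c}{\bar\sigma^dp(x)}\,e^{-(8\|x-v\|^2+6\|x-y\|^2)/\sigma^2}\le\frac{\nu_v(x)\nu'_{v'}(y)}{g(x,y)}\le\frac{C}{\bar\sigma^dp_0}\,e^{-\|x-v\|^2/(2\sigma^2)}.
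\end{equation}
We take the ratio to be $0$ for $x\notin D$.

Given the positions and the estimator, label the particles independently as follows. For each even $v$ and each grid neighbor $v'$ of $v$, particle $i$ receives
\begin{align*}
&\text{the \emph{edge label} }(v,v')&&\text{with probability }\ \frac{2N}{n}\cdot\frac{\nu_v(x_i)\nu'_{v'}(y_i)}{g(x_i,y_i)},\\
&\text{the \emph{vertex label} }v&&\text{with probability }\ n^{-7/4}\cdot\frac{\nu_v(x_i)\nu'_{v}(y_i)}{g(x_i,y_i)}.
\end{align*}
With the remaining probability it receives no label. Edge labels will build the thick grid. Vertex labels will stop the estimator from routing long paths through its holes.

Let $q(x,y)$ be the total probability of an edge label. Since $L^{-k}\le\sigma$, each $x\in D$ satisfies $\sum_ve^{-\|x-v\|^2/(2\sigma^2)}\le C\bar\sigma^d|\Lambda|$, and has at least $c\bar\sigma^d|\Lambda|$ even vertices within distance $2\sqrt d\,\sigma$. So for small $c_1$, \eqref{eq:size} and \eqref{eq:ratio} give
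\begin{equation}\label{eq:q}
c\,\frac{p_0}{p(x)}\,e^{-6\|x-y\|^2/\sigma^2}\le q(x,y)\le\frac14\qquad\text{for }x\in D,
\end{equation}
with $c$ independent of $N$. The total probability of a vertex label is $o(1)$, so the labelling is well defined for large $n$.

By Bayes' rule, a particle has a given edge label with probability $2N/n$, and a given vertex label with probability $n^{-7/4}$. Given the label $(v,v')$ or $v$, the pair $(x_i,y_i)$ has law $\nu_v\otimes\nu'_{v'}$ or $\nu_v\otimes\nu'_v$, respectively.

Let $A'$ be the set of vertices incident to a grid edge whose label is carried by fewer than $N$ or more than $3N$ particles. Put $V=\Lambda\setminus\ov{A'}$.

\begin{lemma}\label{lem:labels}
The set $A'$ is $Ce^{-cN}$-rare, and remains so after conditioning on the position and label of one particle. W.h.p.\ the following hold:
\begin{enumerate}
\item $|V|\ge\frac34|\Lambda|$;
\item no two particles share a vertex label;
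\item at most $\delta N|\Lambda|$ particles have an edge label $(v,v')$ with $v\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\subseteq A'$, then some $j\ge|S|/4$ vertices of $S$ have the same color and are incident to edges whose counts are all too small or all too large. These edges are distinct, and there are at most $C^{|S|}$ ways to choose them. Their total count is binomial with mean $2Nj$, and must lie outside $[Nj,3Nj]$. A Chernoff bound proves rarity. Fixing one particle changes the total count by at most $1$, which affects only the constants.

By Lemma~\ref{lem:rare}, w.h.p.\ $|\Lambda\setminus V|\le\delta|\Lambda|/(8d)$, which gives Part 1. The expected number of pairs sharing a vertex label is at most $n^2|\Lambda|n^{-7/2}=o(1)$, which gives Part 2. For a fixed set of at most $\delta|\Lambda|/(8d)$ vertices, the number of particles with an edge label touching it is binomial with mean at most $\delta N|\Lambda|/2$. It exceeds $\delta N|\Lambda|$ with probability at most $e^{-\delta N|\Lambda|/6}$. A union bound over at most $2^{|\Lambda|}$ sets gives Part 3.
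\end{proof}

\subsection{The Conditional Law of the Errors}

For $v\in V$, let $I_v$ be the set of particles whose label involves $v$. The \emph{hidden points} of $v$ are $\{x_i:i\in I_v\}$ if $v$ is even, and $\{y_i:i\in I_v\}$ if $v$ is odd. Let $\sF$ be generated by:
\begin{itemize}
\item the labels and the estimator's randomness;
\item every $x_i$ and $y_i$ that is not hidden, together with its index;
\item for each $v\in V$, the \emph{unordered} set of its hidden points.
\end{itemize}
Then $X$, $Y$ and $\Phi$ are $\sF$-measurable. Given the labels, the hidden points of $v$ are i.i.d.\ and independent of all other points. So given $\sF$, they are assigned to the particles of $I_v$ by a uniform bijection, independently for different $v$.

View particle $i$ as a \emph{link} from $x_i$ to $y_i$, and each pair $(y,\Phi(y))$ as a link from $y$ to $\Phi(y)$. An error cycle is a closed chain of links. We can tell from $\sF$ which link follows which, except at hidden points. Exactly $|I_v|$ links end at the hidden points of $v$ and $|I_v|$ links start there, and these are joined by a uniform bijection.

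Cut the error cycles at all hidden points. This leaves an $\sF$-measurable collection of paths, together with some uncut cycles. Regard a path from a hidden point of $u$ to a hidden point of $v$ as an edge $u\to v$. We obtain an $\sF$-measurable Eulerian digraph $G$ on $V$, with $\deg(v)=|I_v|$. \emph{Given $\sF$, the error cycles that were cut are distributed exactly as the random circuits of $G$.}

A particle labelled $(v,v')$ with $v,v'\in V$ is by itself an edge from $v$ to $v'$. By Lemma~\ref{lem:labels}, w.h.p.\ all degrees lie in $[N,6dN+1]$ and $G$ is $N$-thick.

Let $\mu(e)$ be the number of $D$-particles on the edge $e$, divided by $n$. This is $\sF$-measurable because every labelled particle is a $D$-particle. It remains to show that the estimator cannot make any edge heavy.

\begin{lemma}[No heavy edges]\label{lem:atoms}
For every $\gamma>0$, w.h.p.\ each edge of $G$ and each uncut cycle contains at most $2\gamma n$ of the $D$-particles.
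\end{lemma}

\begin{proof}
Call a $D$-particle $i$ \emph{$R$-typical} if $p(x_i)\le R$, $\|y_i-x_i\|\le R\sigma$, and at least $\bar\sigma^d|\Lambda|/R$ even vertices of $V$ lie within $R\sigma$ of $x_i$. We claim that the probability that particle $i$ is an atypical $D$-particle tends to $0$ as $R\to\infty$, uniformly in large $n$.

Only the last condition needs an argument. Fix $J\ge1$. At least $c\bar\sigma^d|\Lambda|L^{-dJ}$ of the $J$-cubes have a cell meeting the ball of radius $\sigma$ around $x_i$, and all of them lie within $(1+\sqrt d\,L^J)\sigma$ of $x_i$. By Lemmas~\ref{lem:labels} and~\ref{lem:rare}, each lies in an $A'$-bad cube with conditional probability at most $2\cdot2^{-2^J}$. So with probability at least $1-4\cdot2^{-2^J}$, at least half of them lie in no such cube. Each of these contains an even vertex of $V$, as we see by descending through non-bad children to a $1$-cube. Taking $J$ and then $R$ large proves the claim.

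By Markov's inequality, we may choose $R$ so that, with probability as close to $1$ as we like, at most $\gamma n/4$ of the $D$-particles are atypical.

Call $\lceil\gamma n\rceil$ distinct consecutive $D$-particles on an error cycle a \emph{stretch}. There are at most $n$ stretches, and they are determined before the labels are drawn. By \eqref{eq:q} and a Chernoff bound, w.h.p.\ at least half the particles of every stretch have no edge label. Every stretch then contains at least $\gamma n/4$ typical particles without edge labels.

Condition on the positions, the estimator and the edge labels, which together determine $V$. By \eqref{eq:ratio} and \eqref{eq:size}, each of these particles independently receives a vertex label in $V$ with probability at least $c'n^{-3/4}$, where $c'>0$ does not depend on $n$. So, except with probability at most $n\exp(-c'\gamma n^{1/4}/4)$, every stretch contains a particle whose $x_i$ is hidden. Such a particle is the first link of an edge of $G$, and the lemma follows.
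\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:euler} holds along every sequence of thick graphs, so it holds uniformly and may be applied conditionally on $\sF$. For Parts 1 and 2 take $\delta=\delta_0$. Then $N$ depends only on $d$, and we let $\lambda_*$ be the right side of \eqref{eq:noise}.

\emph{Part 1.} By Lemma~\ref{lem:atoms}, there is a deterministic $\gamma_n\to0$ such that w.h.p.\ every edge and every uncut cycle has at most $\gamma_nn$ of the $D$-particles. By Part 2 of Theorem~\ref{thm:euler}, the bounded-Lipschitz distance from the conditional law of the normalized $D$-lengths to the set of laws $\theta\cdot\PD$ tends to $0$ in probability. This set of laws is convex and compact, so every subsequential limit of the unconditional law belongs to it.

\emph{Part 2.} Call a cycle \emph{short} if its $D$-length is at most $\ell$. Every hidden point is an endpoint of a $D$-particle, so a circuit with $j$ edges has $D$-length at least $j/2$. By Part 1 of Theorem~\ref{thm:euler}, w.h.p.
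\begin{equation}\label{eq:short}
\text{at most $2\delta N|\Lambda|$ edges of $G$ lie on short cycles.}
\end{equation}
The graph has at least $\frac34N|\Lambda|$ edges, and $\delta\le\frac18$. So the other cycles contain at least $\frac12N|\Lambda|$ edges, and hence at least $\frac14N|\Lambda|$ of the $D$-particles. By \eqref{eq:size}, we may take $c_*=c_1L^{-d}/4$.

To pass to $\theta$, let $\theta_\gamma(\bm u)=\sum_ju_j\one\{u_j\ge\gamma\}$, which is upper semicontinuous on $\Omega$. Since $\ell=o(n)$ was arbitrary, the normalized $D$-lengths satisfy $\liminf_n\PP[\theta_\gamma\ge c_*p_0]\to1$ as $\gamma\to0$. The portmanteau theorem gives $\theta\ge c_*p_0$ almost surely.

\emph{Part 3.} By \eqref{eq:q}, there is $q_0=q_0(d,p,D,\epsilon)>0$, independent of $N$ and $\sigma$, such that w.h.p.\ at most $\epsilon n/2$ of the $D$-particles have $q(x_i,y_i)<q_0$. Choose $\delta\le\min(\delta_0,q_0\epsilon/16)$, then $N$, and then $\lambda$ so that \eqref{eq:noise} holds.

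The set of $D$-particles on short cycles is determined before the labels are drawn. If it has more than $\epsilon n$ members, then w.h.p.\ at least $q_0\epsilon n/4\ge4\delta n$ of them receive edge labels. On the other hand, a particle labelled $(v,v')$ with $v\in V$ is the first link of an edge of $G$. By \eqref{eq:short} and Lemma~\ref{lem:labels}, w.h.p.\ at most $3\delta N|\Lambda|\le3\delta n$ particles on short cycles have edge labels. So w.h.p.\ the set has at most $\epsilon n$ members. The bound on $\theta$ follows as in Part 2, using the law of large numbers for the number of $D$-particles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For Part 1 we repeat the argument of \cite[Proposition 3.1]{KNW}. If $(1,\dots,t)$ is an error cycle of the MLE, then $\sum_i\|y_i-x_{i+1}\|^2\le\sum_i\|y_i-x_i\|^2$, with indices taken modulo $t$. Equivalently,
\[
2\sum_i\langle z_i,x_{i+1}-x_i\rangle\ge\sum_i\|x_{i+1}-x_i\|^2.
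\]
Given the $x_i$, this has probability at most $\exp(-\sum_i\|x_{i+1}-x_i\|^2/(8\sigma^2))$. Dropping one term and integrating successively bounds the unconditional probability by
\[
\big(\|p\|_\infty(8\pi\sigma^2)^{d/2}\big)^{t-1}=(2\sigma)^{d(t-1)}.
\]
The expected number of error cycles of length $t$ is thus at most $n\,(n(2\sigma)^d)^{t-1}$. The sum over $t\ge K\log n$ tends to $0$ for a large constant $K$.

For Part 2, apply Part 3 of Theorem~\ref{thm:main}, with $\epsilon/2$ in place of $\epsilon$, to a cube $D$ with $\int_Dp>1-\epsilon/2$. For Part 3, note that for this cube the normalized sorted lengths and $D$-lengths differ by at most $\epsilon$ in the supremum norm, w.h.p. Every subsequential limit of the latter is $\theta\cdot\PD$ with $\theta\ge1-\epsilon$. Since $\epsilon$ is arbitrary, the former converge to $\PD$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BEST} T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin} 28, 1951.

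\bibitem{BU} V. Betz and D. Ueltschi. Spatial random permutations and Poisson--Dirichlet law of cycle lengths. \emph{Electron. J. Probab.} 16, 2011.

\bibitem{CKKVZ} M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola, and L. Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{Proc. Natl. Acad. Sci. USA} 107, 2010.

\bibitem{DCK} O. E. Dai, D. Cullina, and N. Kiyavash. Gaussian database alignment and Gaussian planted matching. arXiv:2307.02459.

\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49, 1991.

\bibitem{DSZ} M. Disertori, T. Spencer, and M. R. Zirnbauer. Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model. \emph{Comm. Math. Phys.} 300, 2010.

\bibitem{EP} D. Elboim and R. Peled. Limit distributions for Euclidean random permutations. \emph{Comm. Math. Phys.} 369, 2019.

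\bibitem{ES} D. Elboim and A. Sly. Infinite cycles in the interchange process in five dimensions. arXiv:2211.17023.

\bibitem{FWY} Z. Fan, T. L. H. Wee, and K. Y. Yang. Bayesian inference of planted matchings: Local posterior approximation and infinite-volume limit. arXiv:2603.08542.

\bibitem{Fey} R. P. Feynman. Atomic theory of the $\lambda$ transition in helium. \emph{Phys. Rev.} 91, 1953.

\bibitem{Fom} S. Fomin. Loop-erased walks and total positivity. \emph{Trans. Amer. Math. Soc.} 353, 2001.

\bibitem{Gac} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103, 2001.

\bibitem{GLU} S. Grosskinsky, A. A. Lovisolo, and D. Ueltschi. Lattice permutations and Poisson--Dirichlet distribution of cycle lengths. \emph{J. Stat. Phys.} 146, 2012.

\bibitem{GJL} H. Guo, M. Jerrum, and J. Liu. Uniform sampling through the Lov\'asz local lemma. \emph{J. ACM} 66, 2019.

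\bibitem{HH} A. Hammond and T. Helmuth. Directed spatial permutations on asymmetric tori. arXiv:2306.03064.

\bibitem{Int} \emph{Infinite cycles and the Poisson--Dirichlet law for random interchange.} Preprint, arXiv:2612.42698.

\bibitem{KNW} D. Kunisky and J. Niles-Weed. Strong recovery of geometric planted matchings. \emph{SODA}, 2022. arXiv:2107.05567.

\bibitem{Pit} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875, Springer, 2006.

\bibitem{QT} A. Quitmann and L. Taggi. Macroscopic loops in the Bose gas, Spin $O(N)$ and related models. \emph{Comm. Math. Phys.} 400, 2023.

\bibitem{Rat} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{Sch} O. Schramm. Compositions of random transpositions. \emph{Israel J. Math.} 147, 2005.

\bibitem{SO} L. R. Schwengber and R. I. Oliveira. Geometric planted matchings beyond the Gaussian model. arXiv:2403.17469.

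\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118, 2005.

\bibitem{She} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5, 1985.

\bibitem{WWXY} H. Wang, Y. Wu, J. Xu, and I. Yolou. Random graph matching in geometric models: the case of complete graphs. \emph{COLT}, 2022. arXiv:2202.10662.

\bibitem{WYFM} T. L. H. Wee, K. Y. Yang, Z. Fan, and C. Mao. Geometric planted matchings in high dimensions: The power of multiple views. arXiv:2607.09026.

\bibitem{Wil} D. B. Wilson. Generating random spanning trees more quickly than the cover time. \emph{STOC}, 1996.

\end{thebibliography}

\end{document}
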